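\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ab}{ab}

\title{The Antibandwidth of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the complexity of the antibandwidth problem on trees.

\smallskip
\noindent\textbf{(a)} The \emph{exact} problem: \\
Number the vertices of a tree $1,\dots,n$ so that the smallest difference across an edge is as large as possible.

\smallskip
\noindent\textbf{(b)} The \emph{approximate} problem: \\
Find a numbering whose smallest difference is within a prescribed error of the optimum.

\smallskip
We show that the exact problem is NP-hard on trees of diameter at most $12$, and that it stays NP-hard when an additive error of $n^{1-\varepsilon}$ is allowed. We complement this with an exact polynomial-time algorithm for trees of bounded degree, and an efficient polynomial-time approximation scheme for all trees. Under the Exponential Time Hypothesis, the best additive error achievable in polynomial time is $n/(\log n)^{\Theta(1)}$.
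\end{abstract}

\section{Introduction}\label{sec:intro}

Many assignment problems ask for conflicting objects to be kept far apart. Interfering transmitters should receive distant frequencies, and neighboring countries on a map should receive distant shades of a color~\cite{BKKV}. The basic combinatorial model is the \emph{antibandwidth} problem, also known as separation number, dual bandwidth and maximum differential coloring. Leung, Vornberger and Witthoff introduced it in 1984, in connection with multiprocessor scheduling, and proved it NP-complete on general graphs~\cite{LVW}.

Trees are the natural first case of a layout problem. Bandwidth, where the longest edge is minimized, has been known since 1978 to be NP-complete on trees of maximum degree three~\cite{GGJK}. The antibandwidth of trees has been studied since the work of Miller and Pritikin in 1989~\cite{MP}, and there are now sharp extremal bounds and formulas for special families~\cite{CMTV,JMP,BKKV}. To our knowledge, its computational complexity has remained open, even for trees of bounded degree.

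\begin{definition}[layout]
A \emph{layout} of an $n$-vertex graph is a bijection $f$ from its vertices to $\{1,\dots,n\}$. The \emph{length} of an edge $uv$ is $|f(u)-f(v)|$, and the \emph{separation} of $f$ is the smallest length of an edge.
\end{definition}

\begin{definition}[antibandwidth]
The \emph{antibandwidth} $\ab(G)$ is the largest separation of a layout of $G$.
\end{definition}

The problem we study is the following.

\vspace{2ex}
\textsc{Tree Antibandwidth}: Given a tree $T$ and an integer $k$, is $\ab(T)\ge k$?
\vspace{2ex}

Our first result shows that antibandwidth, unlike bandwidth, is tractable on trees of bounded degree. It can also be approximated arbitrarily well on all trees.

\begin{theorem}\label{thm:main}
Let $T$ be a tree with $n$ vertices and maximum degree $\Delta$.
\begin{enumerate}
\item[(i)] An optimal layout can be found in time $n^{O(\Delta^2)}$.
\item[(ii)] For $0<\varepsilon\le 1/2$, a layout of separation at least $(1-\varepsilon)\ab(T)$ can be found in time $2^{O(\varepsilon^{-2}\log(1/\varepsilon))}n^{O(1)}$.
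\item[(iii)] A layout of separation $\ab(T)-O\big(n\sqrt{\log\log n/\log n}\big)$ can be found in polynomial time.
\end{enumerate}
\end{theorem}

Our second result shows that the degree bound in (i) cannot be dropped, and that the error in (iii) cannot be reduced by much. We state it for a gap version of the problem.

\vspace{2ex}
$\gamma$-\textsc{Gap Tree Antibandwidth}: Given an $n$-vertex tree $T$ and an integer $k$, distinguish $\ab(T)\ge k$ from $\ab(T)<k-\gamma(n)$.
\vspace{2ex}

\begin{theorem}\label{thm:hard}
\textsc{Tree Antibandwidth} is NP-complete. For every fixed $0<\varepsilon<1$, the gap problem with $\gamma(n)=n^{1-\varepsilon}$ is NP-hard. There is also a constant $c$ such that, under the Exponential Time Hypothesis, the gap problem with $\gamma(n)=n/(\log n)^c$ has no polynomial-time algorithm. All three statements hold for trees of diameter at most $12$.
\end{theorem}

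In particular, antibandwidth is NP-hard on outerplanar graphs and on graphs of bounded treedepth. Section~\ref{sec:hard} contains the reduction and Section~\ref{sec:alg} the algorithms. Both use a description of layouts in terms of their middle part, which is proved in the appendix.

\subsection{Related Work}

Every tree satisfies $\ab(T)\le\lfloor n/2\rfloor$, since the vertex in position $\lceil n/2\rceil$ has a neighbor. Miller and Pritikin~\cite{MP} showed that $\ab(T)$ is at least the size of the smaller side of the bipartition of $T$. We use their ordering throughout (Lemma~\ref{lem:mp}). Calamoneri, Massini, T\"or\"ok and Vr\v{t}o~\cite{CMTV} studied complete $k$-ary trees. Jiang, Miller and Pritikin~\cite{JMP} determined the antibandwidth of star forests, and gave lower bounds of the form $n/2-O(\sqrt{n\Delta})$ and $n/2-O(\Delta^2\log_\Delta n)$ for trees. These estimate $\ab(T)$ well when $\Delta=o(n)$, but they do not determine it. A weak form of the second bound enters the running time analysis in Theorem~\ref{thm:main}(i).

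The closest hardness result is due to Bekos, Kaufmann, Kobourov and Veeramoni~\cite{BKKV}, who proved NP-hardness on planar graphs. Their reduction is from $3$-coloring, so it does not apply to trees. They also solved the problem on spiders and regular caterpillars, and gave near-optimal layouts of general caterpillars. Maximizing the \emph{sum} of the edge lengths was recently shown to be NP-complete on trees~\cite{MaxLA}. That result concerns a different objective, and we do not use it.

Antibandwidth is also related to equitable coloring. For $r\ge3$, a forest has an equitable $r$-coloring exactly when each vertex lies in an independent set of size $\lfloor n/r\rfloor$; see~\cite{CL,Chang}. In Lemma~\ref{lem:small} we adapt the partition argument behind this theorem, and show that the same kind of condition governs antibandwidth up to $n/3$.

\section{Hardness on Trees}\label{sec:hard}

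\noindent\textbf{Preliminaries.} All trees have at least three vertices, and logarithms are binary. For a vertex set $S$, we write $N(S)$ for the set of vertices with a neighbor in $S$, and $N[S]=S\cup N(S)$. A \emph{coloring} is an ordered partition $(L,M,R)$ of the vertices into three independent sets, which may be empty.

\begin{definition}[split]
An \emph{$m$-split} is a coloring with $|L|=|R|$ and $|M|=m$, together with an order $v_1,\dots,v_m$ of $M$, such that for every $j$,
\begin{equation}\label{eq:split}
|N(\{v_1,\dots,v_j\})\cap L|\le j
\qquad\text{and}\qquad
|N(\{v_j,\dots,v_m\})\cap R|\le m+1-j .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:split}
Let $T$ be a tree with $n=2k+m$ vertices, where $0\le m\le k$. Then $\ab(T)\ge k$ if and only if $T$ has an $m$-split. A layout of separation at least $k$ can be computed from the split in polynomial time.
\end{lemma}

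The proof is in Appendix~\ref{sec:app}. Note that every $m$-split satisfies $|N(M)|\le 2m$, and that for every $j$,
\begin{equation}\label{eq:sum}
|N(\{v_1,\dots,v_j\})\cap L|+|N(\{v_j,\dots,v_m\})\cap R|\le m+1 .
\end{equation}

When the neighborhoods are disjoint, the maximum of the left side of~\eqref{eq:sum} is the makespan of a two-machine flow shop, as in Johnson~\cite{Johnson}. One may think of a vertex with $\ell$ neighbors in $L$ and $r$ neighbors in $R$ as a job that spends $\ell$ units of credit and then earns $r$. In our reduction each true literal contributes a bundle of jobs, and each clause is a point at which the accumulated credit must reach a threshold. Theorem~\ref{thm:hard} will follow from the next statement.

\begin{theorem}\label{thm:reduction}
Let $\varphi$ be a $3$-CNF formula with $p$ variables and $q$ clauses, and let $D$ be a positive multiple of $20$. In time polynomial in $p,q,D$ one can construct an even integer $\mu>2p$ and a tree $T$ of diameter at most $12$, whose number of vertices $n$ is odd and satisfies $6\mu\le n\le D(p+q)^{O(1)}$, such that:
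\begin{itemize}
\item if $\varphi$ is satisfiable, then $T$ has a $(\mu+2p+1)$-split;
\item if $T$ has an $m$-split with $m<\mu+D/10$, then $\varphi$ is satisfiable.
\end{itemize}
\end{theorem}

\begin{proof}
Let the clauses be $C_1,\dots,C_q$. For each of the $2p$ literals $\lambda$, define
\[
G_\lambda(0)=0,\qquad G_\lambda(t)=t+[\lambda\in C_t]\quad(1\le t\le q),\qquad G_\lambda(q+1)=q+1,
\]
where $[\cdot]$ is the indicator. Let $s=p(q+1)$ and $a=s+1$. For $0\le t\le q$, set
\[
g_{\lambda,t}=G_\lambda(t+1)-G_\lambda(t)\in\{0,1,2\},\qquad
\ell_t=\begin{cases}a&t=0,\\ a+pt+1&t\ge1,\end{cases}\qquad
r_{\lambda,t}=\ell_t+g_{\lambda,t}.
\]
Let $\rho=s+p\sum_{t=0}^q\ell_t$. Every truth assignment satisfies
\begin{equation}\label{eq:totals}
\sum_{\lambda\text{ true}}\sum_{t=0}^q \ell_t=\rho-s,\qquad
\sum_{\lambda\text{ true}}\sum_{t=0}^q r_{\lambda,t}=\rho ,
\end{equation}
and the same identities hold for the false literals. If $\tau_t$ is the number of true literals in $C_t$, then
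\begin{equation}\label{eq:credit}
\sum_{\lambda\text{ true}}\ \sum_{t'<t} g_{\lambda,t'}=pt+\tau_t\qquad(1\le t\le q).
\end{equation}
Finally, let
\[
\delta=D/10,\qquad \mu=(\rho+a)D,\qquad b=100(\rho+a),\qquad H=1+2(\rho-s)Db^2 .
\]
Note that $\mu/b=\delta/10$. The tree $T$ has a root $z$ and is built as follows.
\begin{itemize}
\item The root is adjacent to a \emph{hub} $h$, which has $H$ leaves.
\item Each variable has two adjacent \emph{literal vertices}, and the positive one is adjacent to $z$. Each literal vertex has $2\mu$ leaves.
\item The vertex of $\lambda$ is adjacent to $q+1$ \emph{gates} $(\lambda,t)$, for $0\le t\le q$. A gate $w=(\lambda,t)$ has \emph{level} $t$, and we write $\ell(w),r(w),g(w)$ for $\ell_t,r_{\lambda,t},g_{\lambda,t}$.
\item Each gate $w$ is adjacent to $\ell(w)D$ \emph{left pins} and $r(w)D$ \emph{right pins}.
\item Each left pin has $b^2+1$ leaves. Each right pin has $b-1$ children, and each of these has two leaves.
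\end{itemize}
Every vertex is within distance $6$ of $z$, and $6\mu\le H\le n\le D(p+q)^{O(1)}$. By~\eqref{eq:totals} there are $2\rho D$ right pins and $2(\rho-s)D=(H-1)/b^2$ left pins. Given an assignment, we call a gate true or false according to its literal.

Every assignment, satisfying or not, defines a coloring:
\begin{itemize}
\item $M$ consists of $z$ and the $s$ true gates;
\item $R$ contains $h$, the true literals, the false gates, and the right pins of true gates;
\item $L$ contains the false literals, all left pins, and the right pins of false gates;
\item every other vertex goes to whichever of $L,R$ does not contain its parent.
\end{itemize}
We compute $|R|-|L|$. The hub and its leaves contribute $1-H$, and each left pin with its leaves contributes $b^2$, so these terms cancel. A right pin with its descendants contributes $b$ if the pin is in $R$ and $-b$ otherwise, and there are $\rho D$ pins of each kind. The two literal vertices of a variable, with their leaves, contribute zero. Only the false gates remain, so $|R|-|L|=s$. Since $|M|=s+1$, this also shows that $n$ is odd.

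\begin{claim}\label{claim:yes}
If $\varphi$ is satisfiable, then $T$ has an $m$-split with $m=\mu+2p+1$.
\end{claim}
\begin{proof}
Take the coloring of a satisfying assignment. The literal vertices of the first variable have $2\mu$ leaves in $R$ and $2\mu$ leaves in $L$. Move $(m-1)/2$ of the former and $(m-1)/2-s$ of the latter to $M$. The result is a coloring with $|L|=|R|$ and $|M|=m$.

List the true gates as $w_1,\dots,w_s$ by nondecreasing level. For every $j$,
\begin{equation}\label{eq:schedule}
\sum_{i\le j}\ell(w_i)+\sum_{i\ge j}r(w_i)=\rho+\ell(w_j)-\sum_{i<j}g(w_i)\le\rho+a .
\end{equation}
The inequality is immediate if $w_j$ has level $0$. If it has level $t\ge1$, then~\eqref{eq:credit} gives $\sum_{i<j}g(w_i)\ge pt+1=\ell_t-a$.

Let $\pi_j=p+1+D\sum_{i\le j}\ell(w_i)$ for $0\le j\le s$. By~\eqref{eq:schedule},
\begin{equation}\label{eq:room}
p+1+D\sum_{i\ge j}r(w_i)\le m+1-\pi_j\qquad(1\le j\le s).
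\end{equation}
Order $M$ by giving $z$ the index $\pi_0$, the gate $w_j$ the index $\pi_j$, and the moved leaves the remaining indices. Apart from pins, $N(M)$ contains only literal vertices and the hub, so at most $p+1$ vertices on each side. The moved leaves together have at most one neighbor on each side, so a prefix or suffix consisting only of leaves satisfies~\eqref{eq:split}.

In any other prefix, let $\pi_j$ be the last index of a non-leaf. The prefix has at least $\pi_j$ elements and at most $\pi_j$ neighbors in $L$. Any other suffix contains a gate, and we let $w_j$ be its first gate. This suffix has at least $m+1-\pi_j$ elements, and by~\eqref{eq:room} it has at most that many neighbors in $R$.
\end{proof}

For the other direction, fix an $m$-split with $m+1\le\mu+\delta\le2\mu$. By~\eqref{eq:sum}, the vertices of $M$ have degree at most $2\mu$, so the hub and the literal vertices are not in $M$. Exchanging $L$ with $R$ and reversing the order of $M$ if necessary, we may assume $h\in R$. Declare a literal true if its vertex is in $R$. This is a truth assignment, since the two literal vertices of a variable are adjacent. We first show that the balance $|L|=|R|$ forces almost enough pins to each side.

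\begin{claim}\label{claim:pins}
At most $\delta$ left pins are outside $L$, and at least $\rho D-\delta$ right pins are in $R$.
\end{claim}
\begin{proof}
Let $\sigma$ equal $-1$ on $L$, $0$ on $M$ and $1$ on $R$, so that $\sum_v\sigma(v)=0$. For a vertex $v$ with parent $u$, let $e(v)=\sigma(v)+\sigma(u)$. Then $|e(v)|\le1$, and $e(v)=0$ unless $v\in N[M]$. Hence $\sum_v|e(v)|\le3m\le6\mu$.

A leaf $v$ with parent $u$ has $\sigma(v)=-\sigma(u)+e(v)$. A child $v$ of a right pin $u$, with its leaves $v',v''$, has
\[
\sigma(v)+\sigma(v')+\sigma(v'')=\sigma(u)-e(v)+e(v')+e(v'').
\]
Substitute these identities into $\sum_v\sigma(v)=0$. Each $e(v)$ appears at most once. The terms $(1-2\mu)\sigma(\lambda)$ of the literal vertices cancel in pairs. The root and the gates contribute at most $2s+1\le\mu$ in absolute value. Therefore
\[
\Big|\,1-H-b^2\sum_{u\text{ left pin}}\sigma(u)+b\sum_{u\text{ right pin}}\sigma(u)\Big|\le7\mu .
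\]
Since there are $(H-1)/b^2$ left pins, this gives
\begin{equation}\label{eq:balance}
0\le b^2\sum_{u\text{ left pin}}(1+\sigma(u))\le b\sum_{u\text{ right pin}}\sigma(u)+7\mu .
\end{equation}
There are $2\rho D\le2\mu$ right pins. So the number of left pins outside $L$ is at most $(2b+7)\mu/b^2\le3\mu/b\le\delta$.

Let $y$ and $y_0$ be the numbers of right pins in $R$ and in $M$. A right pin in $M$ has $b-1$ children in $N(M)$, so $y_0\le 2m/(b-1)\le8\mu/b$. By~\eqref{eq:balance},
\[
2y+y_0-2\rho D=\sum_{u\text{ right pin}}\sigma(u)\ge-7\mu/b .
\]
Thus $y\ge\rho D-15\mu/(2b)\ge\rho D-\delta$.
\end{proof}

Every gate has at least $aD>\delta$ left pins. By Claim~\ref{claim:pins} one of them is in $L$, so no gate is in $L$. Consequently, every gate with a neighbor in $R$ is in $M$. This applies to all true gates, and to the gate of every right pin in $R$.

Let $w_1,\dots,w_d$ now be the gates in $M$, in the order of the split. Let $A_j$ and $B_j$ count the pins of $w_j$, of either type, in $L$ and in $R$ respectively. Let $x_j$ count its left pins in $R$. No pin of $w_j$ is in $M$. Together with Claim~\ref{claim:pins}, this gives
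\begin{equation}\label{eq:facts}
\begin{gathered}
A_j+B_j=(\ell(w_j)+r(w_j))D,\qquad A_j\ge\ell(w_j)D-x_j,\\
\sum_j x_j\le\delta,\qquad \sum_j B_j\ge\rho D-\delta .
\end{gathered}
\end{equation}
Different gates have different pins, so~\eqref{eq:sum} gives
\begin{equation}\label{eq:flow}
\sum_{i\le j}A_i+\sum_{i\ge j}B_i\le(\rho+a)D+\delta\qquad(1\le j\le d).
\end{equation}

\begin{claim}\label{claim:gates}
The gates in $M$ are exactly the true gates.
\end{claim}
\begin{proof}
Since $A_1\ge aD-\delta$, inequality~\eqref{eq:flow} with $j=1$ gives $\sum_iB_i\le\rho D+2\delta$. With $j=d$ it gives $\sum_iA_i\le(\rho+a)D+\delta$. So the gates in $M$ have at most $(2\rho+a)D+3\delta$ pins in total.

By~\eqref{eq:totals}, the true gates have $(2\rho-s)D$ pins. One false gate in $M$ would raise the total to at least $(2\rho-s+2a)D=(2\rho+a+1)D$. This is impossible, because $3\delta<D$.
\end{proof}

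\noindent\textbf{Completing the argument:} Fix a clause $C_t$, and let $w_j$ be the first gate in the order whose level is at least $t$. By Claim~\ref{claim:gates}, all earlier gates are true gates of level less than $t$. Since $g\ge0$, identity~\eqref{eq:credit} implies $\sum_{i<j}g(w_i)\le pt+\tau_t$. Also, \eqref{eq:facts} gives $B_i-A_i\le g(w_i)D+2x_i$. Rearranging~\eqref{eq:flow}, we obtain
\begin{align*}
(a+pt+1)D-\delta\le A_j
&\le(\rho+a)D+\delta-\sum_{i=1}^dB_i+\sum_{i<j}(B_i-A_i)\\
&\le(a+pt+\tau_t)D+4\delta .
\end{align*}
Hence $\tau_t\ge1-5\delta/D=1/2$, and $C_t$ contains a true literal. The assignment therefore satisfies $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership in NP is clear. Apply Theorem~\ref{thm:reduction} with some $D\ge 2000p$, and let $k=(n-\mu-2p-1)/2$. Since $n\ge6\mu$, Lemma~\ref{lem:split} applies to all $m\le2\mu$ of the same parity as $n$. If $\varphi$ is satisfiable, then $\ab(T)\ge k$. Otherwise $n-2\ab(T)\ge\mu+D/10$, and so
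\[
\ab(T)\le k-D/20+p+1/2<k-D/100 .
\]

Write $n\le D\Phi$, where $\Phi\ge p$ is a fixed integer polynomial in $p+q$. For $D=20(100\Phi)^{\lceil1/\varepsilon\rceil}$, the reduction runs in polynomial time and $n^{1-\varepsilon}\le\Phi D^{1-\varepsilon}\le D/100$. This proves the first two statements.

For the third, let $D=20\cdot2^{\lceil\sqrt{p+q}\rceil}$, which is at least $2000p$ when $p+q$ is large. Then $\log n=\Theta(\sqrt{p+q})$, and $D/100\ge n/(100\Phi)\ge n/(\log n)^c$ for a suitable constant $c$. A polynomial-time algorithm for the gap problem would decide $\varphi$ in time $2^{O(\sqrt{p+q})}$. Under the Exponential Time Hypothesis, $3$-SAT has no $2^{o(p+q)}$-time algorithm~\cite{IPZ}.
\end{proof}

\section{Computing the Antibandwidth of Trees}\label{sec:alg}

We derive Theorem~\ref{thm:main} from two algorithms. The first is exact, and it is fast when the optimum is close to $n/2$.

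\begin{theorem}\label{thm:exact}
An optimal layout of a tree $T$ can be found in time $2^{O(n-2\ab(T))}n^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:approx}
For every integer $B\ge2$, a layout of a tree $T$ with separation at least $\ab(T)-3n/B$ can be found in time $B^{O(B^2)}n^{O(1)}$.
\end{theorem}

We also use two facts proved in Appendix~\ref{sec:app}. The second is a weak form of the bound of Jiang, Miller and Pritikin~\cite{JMP}.

\begin{lemma}\label{lem:small}
Let $1\le k\le n/3$. A tree $T$ has $\ab(T)\ge k$ if and only if every vertex lies in an independent set of size $k$. A layout of separation at least $\min\{\ab(T),\lfloor n/3\rfloor\}$ can be found in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:degree}
A tree of maximum degree $\Delta$ has $\ab(T)\ge\lfloor n/2\rfloor-(\Delta^2+\Delta)\log n$.
\end{lemma}

Part (i) of Theorem~\ref{thm:main} follows from Theorem~\ref{thm:exact} and Lemma~\ref{lem:degree}. For part (ii), take the better of the layouts given by Lemma~\ref{lem:small} and by Theorem~\ref{thm:approx} with $B=\lceil9/\varepsilon\rceil$. If $\ab(T)\le n/3$, the first is optimal. Otherwise the second has error at most $\varepsilon n/3\le\varepsilon\ab(T)$. For part (iii), take $B=\Theta(\sqrt{\log n/\log\log n})$.

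The exact algorithm searches for an $m$-split. Trying all sets $M$ would cost $n^m$, which is not polynomial when $m$ is logarithmic. However, condition~\eqref{eq:split} depends only on the shape of the forest formed by the edges at $M$, and not on where that forest lies in $T$. There are only $2^{O(m)}$ shapes, and dynamic programming finds all those that occur.

\medskip
\noindent\textbf{\large Pieces and Signatures.} Root $T$ and order the children of each vertex. A \emph{piece} with root $v$ consists of $v$ and the full subtrees of its first $i$ children, for some $i\ge0$. There are fewer than $2n$ pieces, and $T$ is one of them. Every piece with more than one vertex is obtained from two smaller pieces by joining their roots.

\begin{definition}[signature]
Let $(L,M,R)$ be a coloring of a piece with root $v$, and take neighborhoods inside the piece. The \emph{core} of the coloring is the forest on $N[M]\cup\{v\}$ formed by the edges with an endpoint in $M$. Its vertices keep their colors, and $v$ is marked. The \emph{signature} of the coloring consists of $|L|$, $|R|$ and the isomorphism type of the core. A signature is \emph{small} if its core has at most $3m+1$ vertices.
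\end{definition}

\begin{lemma}\label{lem:count}
There are at most $2^{O(m+1)}n^2$ small signatures.
\end{lemma}
\begin{proof}
After its components are rooted, a forest on $t$ vertices is described by a string of $2t$ parentheses. There are $3^t$ choices for the colors and $t$ for the mark. Here $t\le 3m+1$, and $|L|,|R|\le n$.
\end{proof}

\begin{lemma}\label{lem:merge}
Let a piece with root $v$ be obtained by joining pieces with roots $v$ and $u$. Given colorings of the two smaller pieces, their signatures determine whether their union is a coloring, and if so they determine its signature.
\end{lemma}
\begin{proof}
The union is a coloring exactly when $u$ and $v$ have different colors, and the sizes of the color classes add. To obtain the new core, start with the disjoint union of the two cores and unmark $u$. If $u$ or $v$ is in $M$, add the edge $uv$. Otherwise, delete $u$ if it is isolated.
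\end{proof}

\begin{lemma}\label{lem:order}
Whether a coloring of $T$ extends to an $m$-split depends only on its signature. An extension can be found, if there is one, in time $2^mn^{O(1)}$.
\end{lemma}
\begin{proof}
The core contains $M$ and all edges at $M$, which proves the first statement. For the second, check that $|L|=|R|$ and $|M|=m$. Call $S\subseteq M$ \emph{good} if
\[
|N(S)\cap L|\le|S|\qquad\text{and}\qquad|N(M\setminus S)\cap R|\le m-|S| .
\]
The orders satisfying~\eqref{eq:split} correspond to the chains $\emptyset=S_0\subset\dots\subset S_m=M$ of good sets with $|S_j|=j$. Finding a chain is a reachability problem on $2^m$ sets.
\end{proof}

\begin{lemma}\label{lem:dp}
In time $2^{O(m)}n^{O(1)}$ one can find an $m$-split of $T$ or determine that there is none.
\end{lemma}
\begin{proof}
For each piece we store a table of small signatures, with one coloring for each. A single vertex has three colorings. For a larger piece, try all pairs of stored colorings of its two smaller pieces, and keep one coloring for each small signature obtained. Signatures can be compared in polynomial time by the tree isomorphism algorithm~\cite{AHU}. Finally, apply Lemma~\ref{lem:order} to each coloring stored for $T$. The running time follows from Lemma~\ref{lem:count}.

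Suppose $T$ has an $m$-split. Since $|N[M]|\le3m$, its restriction to every piece has a small signature. By Lemma~\ref{lem:merge} and induction, each of these signatures is stored. In particular, some coloring stored for $T$ has the signature of the split, and Lemma~\ref{lem:order} extends it to an $m$-split.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For $k=\lfloor n/2\rfloor,\lfloor n/2\rfloor-1,\dots$, as long as $k>n/3$, run Lemma~\ref{lem:dp} with $m=n-2k$. By Lemma~\ref{lem:split}, the first success gives an optimal layout. If there is no success, then $\ab(T)\le n/3$ and Lemma~\ref{lem:small} gives an optimal layout. Every value of $m$ tried is at most $n-2\ab(T)$.
\end{proof}

The second algorithm groups positions into buckets, as is common for bandwidth~\cite{FT}. It then rounds a vertex of a linear program, in the manner of Lenstra, Shmoys and Tardos~\cite{LST}.

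\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $w=\lceil n/B\rceil$. Divide the positions into $B'\le B$ consecutive buckets of sizes $n_1,\dots,n_{B'}$, all equal to $w$ except possibly the last, which may be smaller. Let $\beta(v)$ be the bucket of $v$ in an optimal layout, and let $t=\lfloor\ab(T)/w\rfloor$. Then
\begin{equation}\label{eq:bucket}
|\beta(u)-\beta(v)|\ge t\qquad\text{for every edge }uv .
\end{equation}
If $t=0$, then $\ab(T)\le n/B$ and any layout will do, so assume $t\ge1$.

Repeatedly choose a deepest vertex whose remaining subtree has more than $n/B^2$ vertices, add it to a set $S$, and delete that subtree. At the end $|S|\le B^2$, and every component of $T-S$ has at most $n/B^2$ vertices. We try all possibilities for $t$ and for the restriction of $\beta$ to $S$, and return the best layout found. Consider the correct choice.

For each component $C$ of $T-S$, define a polytope $\Pi_C$. A point of $\Pi_C$ consists of a probability distribution $x_v$ on buckets for each $v\in C$, and a distribution $y_{uv}$ on pairs of buckets for each edge $uv$ of $C$, with marginals $x_u$ and $x_v$. We require probability zero for every choice that violates~\eqref{eq:bucket}, either on an edge of $C$ or on an edge from $C$ to $S$.

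The vertices of $\Pi_C$ are integral. Indeed, given a point, root $C$ and sample the bucket of the root from its distribution. Then sample the bucket of each child from $y$, conditioned on the bucket of its parent. This expresses the point as an average of integral points of $\Pi_C$.

Intersect $\prod_C\Pi_C$ with the $B'$ equations
\[
\sum_{v\notin S}x_v(i)=n_i-|S\cap\beta^{-1}(i)|\qquad(1\le i\le B').
\]
The intersection is nonempty because of $\beta$, and we compute one of its vertices. This vertex lies in a face of $\prod_C\Pi_C$ of dimension at most $B'$. Faces of a product are products of faces, so the vertex is integral on all but at most $B$ components. On each exceptional component $C$, replace it by any vertex of $\Pi_C$.

We obtain a bucket assignment $\beta'$ that satisfies~\eqref{eq:bucket}. At most $n/B$ vertices lie in exceptional components, so for every set $I$ of buckets, $\beta'$ assigns at least $\sum_{i\in I}n_i-n/B$ vertices to $I$. Lay out the vertices in nondecreasing order of $\beta'$. Strictly between the buckets of the two ends of an edge there are at least $t-1$ buckets, each with $n_i=w$. So every edge has length at least
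\[
(t-1)w-n/B+1\ \ge\ \ab(T)-2(w-1)-n/B\ \ge\ \ab(T)-3n/B .\qedhere
\]
\end{proof}

\section{Final Remarks}\label{sec:final}

The difficulty of antibandwidth on trees is confined to a specific range. The question $\ab(T)\ge k$ can be answered in polynomial time when $k\le n/3$ and when $k\ge n/2-O(\log n)$. Between these values it becomes a scheduling problem for the middle of the layout, in which the choice of jobs can encode satisfiability.

Several finer questions remain. We do not know whether the running time $n^{O(\Delta^2)}$ can be replaced by $f(\Delta)n^{O(1)}$. Our reduction does not produce caterpillars, and we do not determine the exact complexity on that class. It would also be interesting to find the right power of $\log n$ in the additive error, between Theorem~\ref{thm:main}(iii) and Theorem~\ref{thm:hard}.

\appendix

\section{Conditions for the Existence of Layouts}\label{sec:app}

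All the layouts below are built from the following ordering.

\begin{lemma}[Miller and Pritikin~\cite{MP}]\label{lem:mp}
Let $F$ be a forest with bipartition $(X,Y)$, where $|X|\le|Y|$. In polynomial time one can number $X$ as $x_1,x_2,\dots$ and $Y$ as $y_1,y_2,\dots$ so that every edge $x_iy_j$ has $i\le j$.
\end{lemma}
\begin{proof}
There is nothing to prove if $X$ is empty. Otherwise $F$ has fewer than $2|Y|$ edges, so some $y_1\in Y$ has degree at most one. Let $x_1$ be its neighbor, or any vertex of $X$ if it has none. Delete both vertices and continue inductively.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Given a layout of separation at least $k$, let $L$ be its first $k$ vertices, let $R$ be its last $k$ vertices, and let $v_j$ be the vertex in position $k+j$. Each of $L,M,R$ occupies at most $k$ consecutive positions and is therefore independent. The neighbors of $v_1,\dots,v_j$ in $L$ lie in positions $1,\dots,j$. The neighbors of $v_j,\dots,v_m$ in $R$ lie in positions $2k+j,\dots,2k+m$. This gives~\eqref{eq:split}.

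Conversely, take an $m$-split and put $v_j$ in position $k+j$. Sort $L$ by the smallest index of a neighbor in $M$, with the vertices outside $N(M)$ last. Put the first $m$ vertices of this list in positions $1,\dots,m$. By~\eqref{eq:split}, every neighbor of $v_j$ in $L$ now has a position, which is at most $j$. Symmetrically, fill positions $2k+1,\dots,n$ with $m$ vertices of $R$, so that every neighbor of $v_j$ in $R$ has position at least $2k+j$. All edges at $M$ then have length at least $k$.

There remain $k-m$ vertices in each of $L$ and $R$. Number them $x_i$ and $y_j$ by Lemma~\ref{lem:mp}, and put $x_i$ in position $m+i$ and $y_j$ in position $k+m+j$. An edge $x_iy_j$ has length $k+j-i\ge k$. Any other edge between $L$ and $R$ has its left end in a position at most $m$, or its right end in a position greater than $2k$. Since $L$ occupies $[1,k]$ and $R$ occupies $[k+m+1,n]$, such an edge also has length at least $k$.
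\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
The condition is necessary, because in a layout of separation at least $k$ any $k$ consecutive vertices are independent.

For sufficiency, let $(P,Q)$ be the bipartition of $T$, with $|P|\le|Q|$. If $|P|\ge k$, lay out $P$ and then $Q$ in the order of Lemma~\ref{lem:mp}. Every edge then has length at least $|P|$. So assume $d=k-|P|>0$. We first find disjoint independent sets $X,Z$ of size $k$ whose union contains $P$.

For $S\subseteq P$, let $\Lambda(S)$ be the set of leaves adjacent to $S$, and let $u(S)=|\Lambda(S)|-|S|$. The function $u$ is additive. Summing degrees over $Q$ gives $n-1\ge2|Q|-|\Lambda(P)|$, and hence
\[
u(P)\ge n-3|P|+1>3d .
\]
Observe that if $P=P_1\cup P_2$ is a partition with $u(P_1)\ge d$, then $|\Lambda(P_1)|\ge k-|P_2|$. In that case $P_2$ extends to an independent set of size $k$ by adding leaves from $\Lambda(P_1)$. There are two cases.

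\smallskip
\noindent\textbf{1.} Every $v\in P$ has $u(\{v\})<d$. \\
Add vertices of $P$ to $P_1$ one at a time until $u(P_1)\ge d$, and let $P_2=P\setminus P_1$. Then $u(P_1)<2d$, so $u(P_2)>d$. Extend $P_1$ to $X$ using $\Lambda(P_2)$, and extend $P_2$ to $Z$ using $\Lambda(P_1)$.

\smallskip
\noindent\textbf{2.} Some $v\in P$ has $u(\{v\})\ge d$. \\
Take an independent set $X$ of size $k$ containing $v$, and write $P_1=P\cap X$ and $P_2=P\setminus X$. While $P_1\ne\{v\}$ and some leaf of $\Lambda(P_2)$ is outside $X$, exchange a vertex of $P_1\setminus\{v\}$ for that leaf. This keeps $X$ independent and decreases $|P_1|$.

If the process ends with $P_1=\{v\}$, then $u(P_1)\ge d$. Otherwise it ends with $\Lambda(P_2)\subseteq X$. Then $u(P_2)\le k-|P_1|-|P_2|=d$, and again $u(P_1)\ge d$. Extend $P_2$ to $Z$ using $\Lambda(P_1)$. These leaves are outside $X$, because $X$ is independent.

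\smallskip
The set $Y$ of remaining vertices lies in $Q$, and $|Y|=n-2k\ge k>|P|$. Choose disjoint sets $Y_1,Y_2\subseteq Y$ with $|Y_i|=|P_i|$. Lay out $X$, then $Y$, then $Z$. Begin $X$ with $P_1$ and begin $Y$ with $Y_1$, in the orders that Lemma~\ref{lem:mp} gives for the forest induced by $P_1\cup Y_1$.

Every edge from $X$ to $Y$ starts in $P_1$. If it starts in position $i$, it ends in position at least $k+i$. Arrange $P_2$ at the end of $Z$ and $Y_2$ at the end of $Y$ symmetrically, which handles the edges from $Z$ to $Y$. Edges from $X$ to $Z$ are longer than $|Y|\ge k$. So the separation is at least $k$.

A largest independent set through each vertex of a tree can be found in polynomial time. We can therefore find the largest $k\le n/3$ satisfying the condition, and carry out the construction for it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
List a centroid of $T$ first, and then list the components left by its removal one after another, each recursively. Every prefix of this list has at most $\Delta\log n$ edges leaving it.

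Start with the bipartition $(P,Q)$ and move the vertices to the opposite side one at a time, in the order of the list. The difference between the sizes of the sides goes from $|P|-|Q|$ to $|Q|-|P|$ in steps of $\pm2$. Stop when it is at most $1$ in absolute value. The edges with both ends on one side are exactly the edges leaving the current prefix. Let $S$ be the set of their endpoints in the original class $P$. Then $S$ is independent, $|S|\le\Delta\log n$, and $|N(S)|\le\Delta^2\log n$.

The current sides give a bipartition $(X,Y)$ of $T-S$ with $\lfloor n/2\rfloor-|S|\le|X|\le|Y|$. Lay out $X$, then $S$, then $Y$, ordering $X$ and $Y$ by Lemma~\ref{lem:mp}. Every edge of $T-S$ has length at least $|X|$. Now move $N(S)\cap X$ to the front and $N(S)\cap Y$ to the back, preserving relative orders. An edge of $T-S$ shrinks by at most $|N(S)|$, and every edge at $S$ has length at least $|X|-|N(S)|$. The separation is thus at least $\lfloor n/2\rfloor-|S|-|N(S)|$.
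\end{proof}

\end{document}
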